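\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[The optimal threshold]{The optimal threshold for multilinear Hilbert transforms and maximal functions along polynomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the $n$-linear Hilbert transform and maximal function along every polynomial curve whose components have distinct leading degrees and distinct trailing degrees, and we compute the optimal threshold for the target exponent. For these curves this answers a question of Guo, Li and Zhan.
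\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and let $\Gamma=(P_1,\dots,P_n)$ be a tuple of nonzero real polynomials vanishing at the origin. For Schwartz functions $f=(f_1,\dots,f_n)$ on $\R$, put
\begin{align*}
H_\Gamma f(x)&=p.v.\int_\R\prod_{i=1}^nf_i(x-P_i(t))\,\frac{dt}t,\\
M_\Gamma f(x)&=\sup_{\epsilon>0}\frac1{2\epsilon}\int_{-\epsilon}^{\epsilon}\prod_{i=1}^n|f_i(x-P_i(t))|\,dt .
\end{align*}
We study their boundedness from $L^{p_1}\times\dots\times L^{p_n}$ to $L^r$, where
\begin{equation}\label{holder}
1<p_1,\dots,p_n<\infty,\qquad \frac1r=\frac1{p_1}+\dots+\frac1{p_n}.
\end{equation}

For $n=2$ the subject begins with Li \cite{Li} and Lie \cite{Lie}. Li and Xiao \cite{LX} found the optimal range of $r$ for $(t,P(t))$ when $P$ has no linear term. Dong \cite{Dong} treated pairs with distinct leading and trailing degrees, in a range that need not be optimal for a given pair. For $n\ge3$ the theory has centered on monomial curves. Hu and Lie \cite{HL,HL2} bounded the trilinear transform, and maximal functions were treated in \cite{BK,HL2}. Guo, Li and Zhan \cite{GLZ} obtained sharp bounds for the $n$-linear transform along moment curves. They then asked \cite[Question 1.4]{GLZ}: for a given polynomial curve, what is the least number such that $H_\Gamma$ is bounded for all exponents \eqref{holder} with $r$ above that number?

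Let $d_i$ be the degree of $P_i$ and $l_i$ its order of vanishing at $0$. Call $\Gamma$ \emph{non-resonant} if the $d_i$ are pairwise distinct and the $l_i$ are pairwise distinct. Let $\nu$ be the largest order of a real zero of the rational functions $P_i'/P_k'-1$, $i\ne k$, with $\nu=0$ if there is no such zero. Set
\[
r_\Gamma=\max\Big\{\frac12,\ \frac{\nu}{\nu+1}\Big\}.
\]

\begin{theorem}\label{thH}
If $\Gamma$ is non-resonant, then $H_\Gamma$ is bounded for all exponents \eqref{holder} with $r>r_\Gamma$.
\end{theorem}

\begin{theorem}\label{thM}
The same is true of $M_\Gamma$.
\end{theorem}

If $n=2$ and $\nu\le1$, these theorems cover every tuple \eqref{holder}. In all other cases the threshold cannot be lowered.

\begin{theorem}\label{thS}
Let $\Gamma$ be non-resonant, and suppose $n\ge3$ or $\nu\ge2$. For each $r_0<r_\Gamma$ there are exponents \eqref{holder} with $r>r_0$ for which $M_\Gamma$ is unbounded. If $\Gamma$ is injective on $\R$, then $H_\Gamma$ is unbounded for the same exponents.
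\end{theorem}

Some assumption is needed in the last sentence, since $H_\Gamma=0$ when all the $P_i$ are even. Injectivity holds, for example, when $P_1(t)=t$.

For monomial curves we claim no novelty beyond the works above. For general non-resonant curves and $n\ge3$, Theorem \ref{thH} appears to be new even when $r>1$. We do not treat resonant curves, which include $(t,2t,\dots,nt)$ and so lead to the flat multilinear Hilbert transform. We also make no claim at $r=r_\Gamma$, and our constants depend on $\Gamma$.

\section{Main structure of the proof}

Let $U=\{1/2\le|t|\le2\}$. Choose a smooth odd function $\rho$ supported in $U$ with $\sum_j2^j\rho(2^jt)=1/t$. Then $H_\Gamma=\sum_jT_j$, where
\[
T_jf(x)=\int\prod_if_i(x-P_i(2^{-j}t))\,\rho(t)\,dt .
\]
Put $e_i=l_i$ if $j>0$ and $e_i=d_i$ if $j<0$. Let $a_i$ be the coefficient of $t^{e_i}$ in $P_i$, and write
\[
K=2^{|j|},\qquad s_i=2^{-je_i},\qquad P_i(2^{-j}t)=s_iQ_i(t),\qquad \phi_i(x,t)=x-s_iQ_i(t).
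\]
After a relabeling that depends only on the sign of $j$, we have
\begin{equation}\label{sep}
s_i\ge Ks_{i+1},\qquad Q_i(t)=a_it^{e_i}+O(K^{-1})\ \text{ coefficientwise}.
\end{equation}
Fix $j_0$ large. For $|j|\ge j_0$ we have $|Q_i'|\sim1$ on $U$, and the largest coefficient of $\sum\alpha_iQ_i$ is comparable to $|\alpha|=\max|\alpha_i|$. The scales $|j|<j_0$ are called \emph{exceptional}. Theorem \ref{thH} is the combination of the next two results.

\begin{theorem}\label{thE}
For compact $E\subset\R$, the operator $f\mapsto\int_E\prod_i|f_i(x-P_i(t))|\,dt$ is bounded for all exponents \eqref{holder} with $r>r_\Gamma$.
\end{theorem}

\begin{theorem}\label{thR}
For all exponents \eqref{holder} with $r>1/2$, the operators $\sum_{j_0\le j\le J}T_j$ and $\sum_{-J\le j\le-j_0}T_j$ are bounded uniformly in $J$.
\end{theorem}

This division is the idea of Li and Xiao \cite{LX}. The exceptional scales decide the threshold, through the order of contact. On the other scales the curve is a perturbation of a monomial curve, and one interpolates exponential decay in a frequency parameter against polynomial growth below $L^1$.

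The new difficulty is the decay. In \cite{LX} the perturbation is absorbed by stationary phase, which does not suffice for $n\ge3$. The smoothing inequalities of \cite{KMPW,KMPWW} rest on PET induction \cite{Ber}, which sees the leading terms of the $P_i$. Near $t=0$, however, the trailing terms dominate. The perturbation is negligible at normalized frequencies below $K^{1/2}$, and PET is efficient only above $K^C$.

We cross this gap in boundedly many steps. Degree lowering with local Gowers norms reduces smoothing at frequency $\lambda$ to a sublevel set estimate at frequency $\lambda^{3/4}$. That estimate in turn follows from smoothing at frequency $\lambda^{3/4}$. Degree lowering is due to Peluse \cite{Pel} and Peluse and Prendiville \cite{PP}. The passage from smoothing to sublevel sets for local frequencies is in the spirit of Christ, Durcik and Roos \cite{CDR}.

We write $\theta_i=1/p_i$, and say that an operator is bounded \emph{at $\theta$} if it is bounded with these exponents and $1/r=\sum\theta_i$. Let
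\[
\Theta=\Big\{\theta\in[0,1]^n:\sum\theta_i\le2\Big\}.
\]
The coordinate vectors are $\mathbf e_i$, the Hardy--Littlewood maximal operator is $\M$, and $d=\max d_i$. Constants may depend on $\Gamma$ and the exponents, but never on $j$.

\section{Treatment of the exceptional scales}

\subsection{Proof of Theorem \ref{thE}}
Suppose that, on a set $E$, the polynomials $P_i,P_k$ vary by at most $\ell$ and $|P_i'-P_k'|\ge\gamma$. The map $(x,t)\mapsto(x-P_i(t),x-P_k(t))$ is at most $d$-to-one. So for each interval $X$ of length $\ell$,
\begin{equation}\label{jac}
\int_X\int_E|g(x-P_i(t))h(x-P_k(t))|\,dt\,dx\lesssim\gamma^{-1}\|g\|_{L^1(X')}\|h\|_{L^1(X'')},
\end{equation}
where $X',X''$ are translates of $3X$ by amounts independent of $X$. Apply Cauchy--Schwarz on each $X$ and then in the sum over $X$. It follows that the operator $\int_E\prod|f_i(x-P_i(t))|\,dt$ has norm $O(\ell/\gamma)$ at $\mathbf e_i+\mathbf e_k$. Its norm at $0$ and at $\mathbf e_i$ is at most $|E|$. By H\"older's inequality, its norm is a log-convex function of $\theta$.

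Let $0<\beta<\min(1,1/\nu)$. The vertices of $\{\theta\in[0,1]^n:\sum\theta_i\le1+\beta\}$ are $0$, $\mathbf e_i$ and $\mathbf e_i+\beta\mathbf e_k$, so only the last need attention. Near any real $t_0$ we have
\begin{equation}\label{orders}
|P_i'|+|P_k'|\sim|t-t_0|^{m},\qquad |P_i'-P_k'|\sim|t-t_0|^{m+\nu_0}
\end{equation}
with $m\ge0$ and $0\le\nu_0\le\nu$. On the piece $|t-t_0|\sim\sigma$ we may take $\ell\sim\sigma^{m+1}$ and $\gamma\sim\sigma^{m+\nu_0}$. The norm at $\mathbf e_i+\beta\mathbf e_k$ is then $O(\sigma^{\beta(1-\nu_0)}\sigma^{1-\beta})=O(\sigma^{1-\beta\nu_0})$. Summing over dyadic $\sigma$ and using compactness finishes the proof. \qed

\smallskip
For $|j|\ge j_0$ and $i<k$, the same argument applies to $s_iQ_i$ and $s_kQ_k$ on $U$, with $\ell\sim\gamma\sim s_i$. Hence
\begin{equation}\label{single}
f\mapsto\int_U\prod_i|f_i(\phi_i)|\,dt\quad\text{is bounded at every }\theta\in\Theta,\text{ uniformly in }j.
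\end{equation}

\subsection{Two counterexamples}
We prove Theorem \ref{thS}. In each example there is a point $t_0\ne0$ such that $x$ is near $0$ and $f_i\ge0$ is supported near $-P_i(t_0)$. Functions that are not specified are indicators of fixed small intervals. If $\Gamma$ is injective, only $t$ near $t_0$ contribute to $H_\Gamma f(x)$. So it suffices to bound from below the integral $Af(x)$ of $\prod f_i(x-P_i(t))$ over $t$ near $t_0$.

\emph{The case $\nu\ge2$.} This is the example of \cite{LX}. Choose $i,k,t_0$ with $\nu_0=\nu$ in \eqref{orders}. Then $t_0\neq0$, since $l_i\ne l_k$. Let $f_i,f_k$ be the indicators of intervals of length $C\sigma^{m+1+\nu}$ centered at $-P_i(t_0)$ and $-P_k(t_0)$. If $x=P_i(t')-P_i(t_0)$ with $t'-t_0\in[\sigma,2\sigma]$, the integrand equals $1$ for $|t-t'|\le\sigma^{1+\nu}$. Thus $Af\gtrsim\sigma^{1+\nu}$ on a set of measure $\sim\sigma^{m+1}$, and boundedness forces
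\[
1+\nu+(m+1)/r\ge(m+1+\nu)(\theta_i+\theta_k).
\]
This fails if $\theta_i+\theta_k>1+1/\nu$ and the other $\theta$'s are small enough.

\emph{The case $n\ge3$.} We show that $3\theta_1+\theta_2+\theta_3\le4$ is necessary. This condition fails at points arbitrarily close to $\mathbf e_1+\mathbf e_2$, which gives the threshold $1/2$. The construction places copies of Christ's lattice example for irrational slopes \cite{Ch} along a curve.

Consider the cross-ratio
\[
\vartheta=\frac{P_1'(P_3'-P_2')}{P_2'(P_3'-P_1')}.
\]
It tends to $0$, $1$ or $\infty$ as $t\to\infty$, and it is not identically $0$ or $1$. So it is not constant. Choose $t_0>0$ at which $0,P_1',P_2',P_3'$ are distinct and $\vartheta'\ne0$. Near $(x,t)=(0,t_0)$ use the coordinates
\[
u=x-P_1(t)+P_1(t_0),\qquad v=x-P_2(t)+P_2(t_0),
\]
and let $w=x-P_3(t)$.

Let $L$ be a large integer, and put $v_\kappa=C\kappa L^{-2}$ for $1\le\kappa\le cL^2$. At $(u,v)=(0,v_\kappa)$ write $dw=c_1du+c_2dv$ and $dx=c_3du+c_4dv$. All four coefficients have size $\sim1$, and $c_1c_4/(c_2c_3)$ is the value $\vartheta_\kappa$ of $\vartheta$ at that point. The numbers $\vartheta_\kappa$ are $\gtrsim L^{-2}$ separated. At the $\sim L^4$ points
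\[
u=aL^{-3},\qquad v=v_\kappa+(c_1/c_2)\,bL^{-3},\qquad a,b\in\{1,\dots,L\},
\]
Taylor's formula gives
\[
w=w_\kappa+c_1(a+b)L^{-3}+O(L^{-4}),\qquad x=x_\kappa+c_3(a+\vartheta_\kappa b)L^{-3}+O(L^{-4}).
\]
For $i\le3$, let $f_i$ be the indicator of the $CL^{-4}$-neighborhood of the values of $x-P_i(t)$ at these points. Then $\|f_1\|_1\lesssim L^{-3}$ and $\|f_2\|_1,\|f_3\|_1\lesssim L^{-1}$. Moreover, $Af\gtrsim L^{-4}$ within distance $L^{-4}$ of each value of $x$.

Two values of $x$ can be $2L^{-4}$-close only if they have the same $\kappa$ and $|a-a'+\vartheta_\kappa(b-b')|\lesssim1/L$. Given $b-b'\ne0$, there are $O(|b-b'|)$ possible values of $a-a'$, and each occurs for $O(L/|b-b'|)$ indices $\kappa$. So there are $O(L^4)$ close pairs in all. By Cauchy--Schwarz, $Af\gtrsim L^{-4}$ on a set of measure $\gtrsim1$. Boundedness therefore forces $L^{-4}\lesssim L^{-3\theta_1-\theta_2-\theta_3}$. \qed

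\section{Decomposition of the operator $T_j$}

From now on $j$ ranges over a finite interval of integers of one sign, with $|j|\ge j_0$. Let $\psi$ be a smooth even function, equal to $1$ on $[-1/2,1/2]$ and supported in $[-1,1]$. Let $S_i^m=S^m_{i,j}$ be the Fourier multiplier $\psi(2^{-m}s_i\xi)$, and put $\Delta_i^m=S_i^m-S_i^{m-1}$. Define $T_j^mf=T_j(S_1^mf_1,\dots,S_n^mf_n)$ for $m\ge0$, and $T_j^{-1}=0$. With $m_j=\lfloor|j|/2\rfloor$,
\begin{equation}\label{dec}
\sum_jT_j=\sum_{m\ge0}T^{(m)}+\sum_jR_j,
\end{equation}
where
\[
T^{(m)}=\sum_{j:\,m_j\ge m}(T_j^m-T_j^{m-1}),\qquad R_j=T_j-T_j^{m_j}.
\]

Let $\E_i^\mu$ denote averaging over the dyadic intervals of length $s_i/\mu$. Here and below, such parameters are rounded to powers of two. The main estimate is the following.

\begin{proposition}\label{smooth}
Let $\A\subset\{1,\dots,n\}$, let $I\subset U$ be an interval, and let $X$ be an interval of length $s_{\min\A}$. If $|f_i|\le1$ and $1\le\mu\le K^{1/2}$, then
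\[
\frac1{|X|}\int_X\Big|\int_I\Big(\prod_{i\in\A}f_i(\phi_i)-\prod_{i\in\A}(\E_i^\mu f_i)(\phi_i)\Big)dt\Big|\,dx\lesssim\mu^{-c}.
\]
\end{proposition}

We use it in the following form.

\begin{lemma}\label{decay}
Let $i_0=\min\A$, $i_1\in\A\setminus\{i_0\}$, $k\in\A$ and $m\le m_j$. Let $\chi(x,t)$ vanish for $t\notin U$, with $|\chi|+|\partial_t\chi|\le1$. Put $g_k=(1-S_k^m)f_k$, and $g_i=f_i$ for $i\ne k$. Then
\[
\Big\|\int\prod_{i\in\A}g_i(\phi_i)\,\chi\,dt\Big\|_1\lesssim2^{-cm}\|f_{i_0}\|_2\|f_{i_1}\|_2\prod_{i\in\A\setminus\{i_0,i_1\}}\|f_i\|_\infty .
\]
\end{lemma}

\begin{proof}
By \eqref{single} we may assume $m\ge1$. Integration by parts in $t$ reduces us to $\chi=\one_I(t)$. The function $g_k$ has a primitive bounded by $C2^{-m}s_k\|f_k\|_\infty$. Hence $|\E_k^\mu g_k|\lesssim\mu2^{-m}\|f_k\|_\infty$. Taking $\mu=2^{m/2}$ in Proposition \ref{smooth}, we find that the mean over $X$ of the modulus of our integral is $O(2^{-cm}\prod\|f_i\|_\infty)$.

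By \eqref{jac}, the same mean is controlled by the norms of $f_{i_0},f_{i_1}$ in $L^1(w_X)$ and the $L^\infty$ norms of the other functions. Here $w_X=|X|^{-1}(1+\operatorname{dist}(\cdot,X)/|X|)^{-2}$. Interpolate halfway between these two bounds, and sum over $X$ by Cauchy--Schwarz.
\end{proof}

Telescoping and Lemma \ref{decay} show that $R_j$ has norm $O(K^{-c})$ at $(\mathbf e_1+\mathbf e_2)/2$. By \eqref{single}, it has norm $O(1)$ on $\Theta$. Complex interpolation gives
\begin{equation}\label{rem}
\|R_jf\|_r\lesssim2^{-c|j|}\prod\|f_i\|_{p_i}\qquad\text{for $\theta$ in the interior of }\Theta .
\end{equation}
The remaining terms of \eqref{dec} satisfy the following two estimates.

\begin{proposition}\label{banach}
For exponents \eqref{holder} with $r>1$, we have $\|T^{(m)}f\|_r\lesssim2^{-cm}\prod\|f_i\|_{p_i}$.
\end{proposition}

\begin{proposition}\label{growth}
For exponents \eqref{holder} with $r>1/2$, we have $\|T^{(m)}f\|_{r,\infty}\lesssim(1+m)^{C}\prod\|f_i\|_{p_i}$.
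\end{proposition}

Every interior point of $\Theta$ lies inside a simplex with vertices in the interior of $\Theta$, one of which has $r>1$. The multilinear Marcinkiewicz theorem \cite{GLLZ} gives the strong bound there, with a constant controlled by a geometric mean of the constants at the vertices. Thus $T^{(m)}$ has norm $O(2^{-cm})$ at every interior point. Together with \eqref{dec} and \eqref{rem}, this proves Theorem \ref{thR}.

\section{The smoothing estimate}

We prove Proposition \ref{smooth}. A subfamily of a non-resonant family is non-resonant, so we may take $\A=\{1,\dots,n\}$, now allowing $n=1$. By reflection we may take $I\subset[1/2,2]$. The statement is local, so we may assume that all functions are defined on $\T=\R/2^Cs_1\mathbb Z$, which carries normalized measure. Put
\[
\Lambda(f_0,\dots,f_n)=\int_\T\int_If_0(x)\prod_{i\ge1}f_i(\phi_i(x,t))\,dt\,dx .
\]

\subsection{The induction on the resolution}
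A function in the $i$-th slot has \emph{resolution} $\lambda$ if it is fixed by $\E_i^\lambda$. Every function has resolution $\infty$. Let $E(\lambda,\lambda')$ be the supremum of
\[
|\Lambda(f_0,f_1,\dots,f_n)-\Lambda(f_0,\E_1^{\lambda'}f_1,\dots,\E_n^{\lambda'}f_n)|
\]
over all $I$ and all $|f_i|\le1$ such that $f_1,\dots,f_n$ have resolution $\lambda$. For $\lambda\ge\lambda'\ge\lambda''$ we have
\[
E(\lambda,\lambda'')\le E(\lambda,\lambda')+E(\lambda',\lambda''),\qquad E(\lambda,\lambda')\le2E(\lambda,\lambda'').
\]
It therefore suffices to prove that, for a large constant $C_0$,
\begin{align}
E(\lambda,\lambda^{3/4})&\lesssim\lambda^{-c}\qquad(\lambda\le K^{C_0+1}),\label{A}\\
E(\infty,K^{C_0+1})&\lesssim K^{-c}.\label{B}
\end{align}
We prove both at once, with the following parameters.

\smallskip
\noindent$\bullet$ Case A: $\lambda\le K^{C_0+1}$, \ $N=\lambda$, \ $\lambda'=\lambda^{3/4}$, \ $\sigma=\lambda^{-2/3}$.

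\noindent$\bullet$ Case B: $\lambda=\infty$, \ $N=K$, \ $\lambda'=K^{C_0+1}$, \ $\sigma=K^{-C_0}$.

\smallskip
In both cases $\lambda'\sigma\ge N^{1/12}$. We may assume that $N$ is large, and that
\begin{equation}\label{ind}
\text{either}\quad\lambda'\le K^{1/2}\quad\text{or}\quad E(\lambda',K^{1/2})\lesssim K^{-c}.
\end{equation}
Indeed, \eqref{ind} is automatic for $\lambda\le K^{2/3}$. Once \eqref{A} is known for $\lambda\le K^a$, \eqref{ind} holds for $\lambda\le K^{4a/3}$. Boundedly many such stages give \eqref{A}, and then \eqref{ind} holds in Case B. The exponent $c$ decreases at each stage, but only boundedly many times.

Put $\delta=N^{-\varepsilon}$, where $\varepsilon>0$ will be chosen last. In this section $Y\la Z$ means $Y\le C\delta^{-C}Z$, with $C$ independent of $\varepsilon$. A set is \emph{large} if its relative measure is $\ga1$.

A tuple of functions is \emph{admissible} if $|f_i|\lesssim1$ and, in Case A,
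\[
\|f_i(\cdot+u)-f_i\|_{L^1(\T)}\la\lambda|u|/s_i\qquad(i\ge1).
\]
This class contains the bounded functions of resolution $\lambda$. It is closed under translations, conjugation and products of boundedly many factors.

\subsection{Local Gowers norms}
Let $D_hg(y)=g(y+h)\overline{g(y)}$, and $D_h=D_{h_1}\cdots D_{h_s}$ for $h\in\R^s$. Fix a slot $k\geq1$ and put $\ell=\sigma s_k$. With $J$ running over the dyadic intervals of length $\ell$ in $\T$, define
\[
[f]_s=\avg_J\ \ell^{-s-1}\int_{\R^s}\int_\R D_h(f\one_J)(y)\,dy\,dh .
\]
We use the box inequality, which is $s$ applications of Cauchy--Schwarz. If $|b_i|\le1$ and $b_i$ does not depend on $u_i$, then
\begin{equation}\label{box}
\Big|\avg_uG(u)\prod_{i=1}^sb_i(u)\Big|^{2^s}\le\avg_{u^0,u^1}\prod_{\omega\in\{0,1\}^s}\mathsf C^{|\omega|}G(u^\omega).
\end{equation}
Here $u^\omega=(u_1^{\omega_1},\dots,u_s^{\omega_s})$ and $\mathsf C$ is complex conjugation.

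\begin{lemma}\label{gowers}
There is $s=O(1)$ such that $[f_k]_s\ga1$ for every admissible tuple with $|\Lambda|\ga1$.
\end{lemma}

\begin{proof}
We first find an interval $I'$, bounded functions $g_i$ and numbers $c_i$ such that
\begin{equation}\label{lin}
\Big|\int_\T\avg_{t\in I'}f_k(y)\prod_{i=1}^{s}g_i(y+c_it)\,dy\Big|\ga1,\qquad|c_i||I'|\ga\ell .
\end{equation}
In Case A, cut $I$ into intervals of length $\sigma$, and replace each $Q_i$ by its tangent line on each of them. By admissibility the error is $\la\lambda\sigma^2=N^{-1/3}$. Choose the best interval, and take the argument of $f_k$ as the variable $y$. The slopes are $s_kQ_k'$ and $s_kQ_k'-s_iQ_i'$, and they have size $\gtrsim s_k$ by \eqref{sep}.

In Case B, apply Lemma \ref{pet} of the appendix. The slopes are $2^{-j}c_i(2^{-j}h)$, where the $c_i$ are fixed nonzero polynomials. As a polynomial in $h$, each slope has a coefficient of size $\gtrsim K^{-C_0}s_k$, provided $C_0$ is large. By the polynomial sublevel set estimate we may choose $h$ so that \eqref{lin} holds.

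Now let $\ell_1=\delta^C\ell$. Average \eqref{lin} over the substitutions
\[
(y,t)\mapsto\Big(y+\sum u_i,\ t-\sum u_i/c_i\Big),\qquad u\in[0,\ell_1]^s .
\]
For $C$ large, the resulting shifts of $I'$ are negligible. The $i$-th factor does not depend on $u_i$. So \eqref{box} gives
\[
\avg_{u^0,u^1}\int_\T D_{u^1-u^0}f_k(y)\,dy\ga1 .
\]
For all but a proportion $O(\delta^C)$ of the points $y$, the arguments of $f_k$ here lie in a single $J$. Hence $\avg_J\ell^{-s-1}\int|\int D_h(f_k\one_J)\,dy|\,dh\ga1$. Cauchy--Schwarz then gives $[f_k]_{s+1}\ga1$.
\end{proof}

\subsection{Sublevel sets}

\begin{lemma}\label{sub}
Let $\alpha_1,\dots,\alpha_n$ be real functions of resolution $\lambda'$, and write $\alpha=(\alpha_i(\phi_i(x,t)))_i$. For $1\le B\le N^{c}$, the set of $(x,t)$ where
\[
1\le|\alpha|\le\sigma^{-3d},\qquad\Big|\sum\alpha_i(\phi_i)Q_i'(t)\Big|\le|\alpha|/B
\]
has measure $O(B^{-c}\log N)$.
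\end{lemma}

\begin{proof}
It suffices to prove the bound $O(B^{-c})$ for the part where $|\alpha|\sim Z$, with $Z$ dyadic.

Suppose first that $\lambda'\le K^{1/2}$. Replace $x$ by $x+\sum s_ix_i$ and average over $(x_1,\dots,x_n)\in[0,1]^n$. By \eqref{sep}, the new $\phi_i$ is within $O(s_i/K)$ of
\[
x+s_1x_1+\dots+s_{i-1}x_{i-1}+s_i(x_i-a_it^{e_i}).
\]
So $\alpha_i$ takes the same value at these two points, outside a set of measure $O(\lambda'/K)$. Replacing $Q_i'$ by $(a_it^{e_i})'$ changes the sum by $O(Z/K)$. For fixed $x$ we may now apply Lemma \ref{tri} of the appendix to the functions $cB\alpha_i/Z$. If the set has measure $\eta$ in $(x_1,\dots,x_n,t)$, that lemma gives $B\lesssim\eta^{-C}$, as required.

Suppose next that $\lambda'>K^{1/2}$. Round each $\alpha_i$ to a multiple of $Z/B$. Our set then has measure at most
\[
\sum_{v}\int_\T\int_{I_v}\prod_i\one_{\{\alpha_i=v_i\}}(\phi_i)\,dt\,dx,\qquad I_v=\Big\{t:\Big|\sum v_iQ_i'(t)\Big|\le CZ/B\Big\}.
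\]
The sum has $O(B^n)$ terms, each with $|v|\sim Z$, and each $I_v$ is a union of $O(1)$ intervals. By \eqref{ind}, we may replace every indicator by its average $\E_i^{K^{1/2}}\one_{\{\alpha_i=v_i\}}$. The total error is $O(B^nK^{-c})$, which is acceptable when the exponent in $B\le N^c$ is small.

On each dyadic interval of length $s_i/K^{1/2}$, choose a constant value $\tilde\alpha_i$ at random, according to the distribution of $\alpha_i$ on that interval. Make all these choices independently. The new sum is the expected measure of the set where $|\tilde\alpha|\sim Z$ and $|\sum\tilde\alpha_i(\phi_i)Q_i'|\le CZ/B$. The $\tilde\alpha_i$ have resolution $K^{1/2}$, so the first case applies.
\end{proof}

\subsection{Degree lowering}
A \emph{local character} in the $i$-th slot is a function $b(y)e^{i\alpha(y)y/s_i}$ with $|b|\le1$, where $b$ and $\alpha$ are piecewise constant with $O(1)$ jumps in each interval of length $\sigma s_i$. We call $\alpha$ its \emph{frequency}. Translates and products of local characters are local characters. In Case A, a local character whose frequency is $\la\lambda$ is admissible.

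\begin{lemma}\label{char}
Let $\emptyset\ne\C\subset\{1,\dots,n\}$. Consider an admissible tuple in which $f_i$ is a local character for each $i\in\C$. Suppose that one of these characters has frequency of modulus at least $\delta^{-C'}/\sigma$ throughout its support. Then $|\Lambda|\le\delta^{C}$.

Here $C$ is arbitrary, $C'$ is large in terms of $C$ and the constants in the hypotheses, and $\varepsilon$ is small in terms of $C'$.
\end{lemma}

We prove this by downward induction on $\C$, together with the next lemma.

\begin{lemma}\label{replace}
Let $k\notin\C$, where $\C$ may be empty, and assume Lemma \ref{char} for $\C\cup\{k\}$. Consider an admissible tuple with local characters in the slots of $\C$ and with $|\Lambda|\ga1$. Then $f_k$ can be replaced by an admissible local character so that still $|\Lambda|\ga1$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{char} for $\C=\{1,\dots,n\}$]
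Let $B=\delta^{-C'}$ and $B_1=B^{1/3}$. Cut $I$ into windows of length $\sigma/B_1$. For all but a proportion $O(1/B_1)$ of the pairs ($x$, window), no $\phi_i$ crosses a jump. On such a window the integrand is a constant times $e^{-i\sum\alpha_iQ_i(t)}$, and $|\alpha|\ge B/\sigma$.

If $|\alpha|>\sigma^{-3d}$, van der Corput's lemma bounds the mean over the window by $C|\alpha|^{-1/d}B_1/\sigma\lesssim\sigma^2B_1$.

Otherwise, consider the part of the window where $|\sum\alpha_iQ_i'|>|\alpha|/B_1$. It consists of $O(1)$ intervals, and it contributes $O(B_1^2/(\sigma|\alpha|))=O(B^{-1/3})$ to the mean. The remaining part is estimated by Lemma \ref{sub}. That lemma applies because the frequencies can be given resolution $\lambda'$ by changing them on a set of measure $O(1/(\lambda'\sigma))$.

Altogether $|\Lambda|\lesssim B^{-c}\log N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{replace}]
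Write $\Lambda=\int_\T f_kF_0$, where
\[
F_0=\int_IG_t\,dt,\qquad G_t(y)=f_0(y+s_kQ_k(t))\prod_{i\ne0,k}f_i(y+s_kQ_k(t)-s_iQ_i(t)).
\]
In Case A, let $\varphi$ be the uniform probability measure on $[-\delta^Cs_k/\lambda,\delta^Cs_k/\lambda]$. In Case B, let $\varphi$ be the unit mass at $0$. Put $F=F_0*\varphi*\varphi$.

By admissibility $|\int f_k\,(F_0*\varphi)|\ga1$, and so $\int\overline FF_0=\|F_0*\varphi\|_2^2\ga1$. In Case A, $F$ has Lipschitz constant $\la\lambda/s_k$. Thus $\overline F$ is admissible in the $k$-th slot, and Lemma \ref{gowers} gives $[F]_s\ga1$. We write $F=\int G_w\,dw$, where the $G_w$ are translates of the $G_t$ and $dw$ has bounded mass.

We claim that
\begin{equation}\label{lower}
[F]_{q+2}\ga1\quad\Longrightarrow\quad[F]_{q+1}\ga1\qquad(q\ge1).
\end{equation}
Assume $[F]_{q+2}\ga1$. Since $\|g\|_{U^2}^4\lesssim\|g\|_2^2\|\hat g\|_\infty^2$, there is a large set $\mathcal H$ of pairs $(J,h)$, with $h\in[-\ell,\ell]^q$, and there are numbers $\xi_J(h)$, such that
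\begin{equation}\label{coef}
\Big|\frac1\ell\int D_h(F\one_J)(y)\,e^{-i\xi_J(h)y}\,dy\Big|\ga1\qquad\text{on }\mathcal H .
\end{equation}
In Case A, integration by parts shows that $|\xi_J(h)|\la\lambda/s_k$.

Choose unimodular constants that make the integrals in \eqref{coef} positive, and average over $\mathcal H$. In $D_h(F\one_J)(y)$, only the factor at $y+h_1+\dots+h_q$ depends on all the $h_i$. Expand that factor as an integral in $w$, and apply \eqref{box} in $h$ for fixed $J,y,w$. The right side of \eqref{box} is nonnegative, so we may then extend the $y$-integration to $\R$ and translate $y$. We obtain
\begin{equation}\label{inter}
\avg_{h^0,h^1}\int\Big|\int_\T D_{h^1-h^0}G_w(y)\,\chi_{h^0,h^1}(y)\,dy\Big|^{\,\flat}\ga1 ,
\end{equation}
where $\int|\cdots|^{\flat}$ stands for the modulus of the integral in $w$. Here $\chi_{h^0,h^1}$ is an admissible local character. On $J$ it vanishes unless all $(J,h^\omega)$ lie in $\mathcal H$, and its frequency there is $\pm s_k\partial\xi_J$, where
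\[
\partial\xi_J=\sum_\omega(-1)^{|\omega|}\xi_J(h^\omega).
\]

The integral in $(w,y)$ in \eqref{inter} is an average of values of $\Lambda$. In these values the $k$-th slot holds a translate of $\chi_{h^0,h^1}$, and the other slots hold $D_{h^1-h^0}f_i$. By Lemma \ref{char} for $\C\cup\{k\}$, the intervals $J$ with $|\partial\xi_J|>\delta^{-C'}/\ell$ contribute a negligible amount. Hence, for a large set of $(J,h^0,h^1)$, all $(J,h^\omega)$ lie in $\mathcal H$ and $|\partial\xi_J|\la1/\ell$.

For each $J$ in a large set we may fix $h^1$, and then pigeonhole the value of $\partial\xi_J$ to accuracy $\delta^C/\ell$. It follows that, for a large set of $h$, \eqref{coef} holds with $\xi_J(h)$ replaced by $\zeta_1(h)+\dots+\zeta_q(h)$, where $\zeta_i$ does not depend on $h_i$. Square this inequality and integrate over all $h$:
\[
\ell^{-q-2}\iiint D_hD_u(F\one_J)(y)\prod_ie^{-i\zeta_i(h)u}\,dy\,du\,dh\ga1 .
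\]
Apply \eqref{box} in $h$ once more, for fixed $y$ and $u$. This removes the phases and gives $[F]_{q+1}\ga1$, which proves \eqref{lower}.

Iterating \eqref{lower}, we reach $[F]_2\ga1$. So $F\one_J$ has a large Fourier coefficient for a large set of $J$. As before, this gives an admissible local character $\chi$ with $|\int F\chi|\ga1$. Some translate of $\chi$ is the required replacement.
\end{proof}

\begin{proof}[Completion of the proof of Lemma \ref{char}]
Let $k\notin\C$ and suppose $|\Lambda|>\delta^C$. By induction, Lemma \ref{replace} is available. It replaces $f_k$ by a local character, with $|\Lambda|\ga1$, and the constants in this conclusion do not depend on $C'$. For $C'$ large, this contradicts Lemma \ref{char} for $\C\cup\{k\}$.
\end{proof}

\subsection{Completion of the proof}
We show that $E(\lambda,\lambda')\lesssim\delta$. By telescoping, it is enough to rule out $|\Lambda|\ge\delta$ for an admissible tuple with $\E_k^{\lambda'}f_k=0$ for some $k$.

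Suppose $|\Lambda|\ge\delta$. By Lemma \ref{replace}, we may replace the functions $f_i$, $i\ne0,k$, by local characters, one after another. By Lemma \ref{char}, we may then discard the parts of these characters whose frequency exceeds $\delta^{-C'}/\sigma$. After these operations we still have $|\Lambda|\ga1$.

Cut $I$ into windows of length $\sigma_1=\delta^C\sigma$, with $C$ large. Up to a negligible error, the characters are constant on each window. The mean of $f_k(\phi_k)$ over a window is $O(\sigma_1+1/(\sigma_1\lambda'))$. This follows from the substitution $y=\phi_k$, since $f_k$ has mean zero on dyadic intervals of length $s_k/\lambda'$. As $\sigma\lambda'\ge N^{1/12}$, we have a contradiction for small $\varepsilon$.

This proves \eqref{A} and \eqref{B}, and with them Proposition \ref{smooth}. \qed

\section{The decay estimate for $r>1$}

We prove Proposition \ref{banach}. We need two standard consequences of Littlewood--Paley theory, both valid for $1<p<\infty$. First, if $m\ge0$ and $|y_j|\lesssim s_{i,j}$, then
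\begin{equation}\label{shift}
\Big\|\Big(\sum_j|\Delta^m_{i,j}g(\cdot-y_j)|^2\Big)^{1/2}\Big\|_p\lesssim(1+m)\|g\|_p .
\end{equation}
Indeed, the $\ell^2$-valued kernel satisfies H\"ormander's condition with constant $O(1+m)$. Second, if $\hat v_j$ is supported where $|\xi|\sim2^{b_j}$, and $b_{j+1}\ge b_j+1$, then
\begin{equation}\label{LP}
\Big\|\sup_J\Big|\sum_{j\le J}v_j\Big|\Big\|_p\lesssim\Big\|\Big(\sum_j|v_j|^2\Big)^{1/2}\Big\|_p .
\end{equation}

\begin{lemma}\label{para}
Let $m\in\mathbb Z$, and let $j$ range over an interval on which $m_j\ge|m|$. If $\hat u_j$ is supported where $|\xi|\sim2^m/s_{k,j}$, then for $r>1$,
\[
\Big\|\sum_ju_j\prod_{i\ne k}S^0_{i,j}f_i\Big\|_r\lesssim\Big\|\Big(\sum_j|u_j|^2\Big)^{1/2}\Big\|_{p_k}\prod_{i\ne k}\|f_i\|_{p_i}.
\]
\end{lemma}

\begin{proof}
By \eqref{sep}, the function $B_j=u_j\prod_{i<k}S_{i,j}^0f_i$ has frequency $\sim2^m/s_{k,j}$. So \eqref{LP} controls the supremum of the partial sums $\Sigma_J=\sum_{j\le J}B_j$. We insert the factors $i=k+1,\dots,n$ one at a time, using summation by parts:
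\[
\sum_{j\le J}B_jS^0_{i,j}f_i=\Sigma_JS^0_{i,J}f_i-\sum_{j<J}\Sigma_j\,(S^0_{i,j+1}-S^0_{i,j})f_i .
\]
The frequency of $\Sigma_j$ is much smaller than $1/s_{i,j}$, so \eqref{LP} applies to the last sum. By H\"older's inequality we again control the supremum of the partial sums. Now replace $B_j$ by $B_jS_{i,j}^0f_i$ and repeat.
\end{proof}

Write
\[
(S_i^mf_i)(\phi_i)=S_i^0f_i(x)+\sum_{m_i=0}^mV_i^{m_i},
\]
where $V_i^0=(S_i^0f_i)(\phi_i)-S_i^0f_i(x)$ and $V_i^{m_i}=(\Delta_i^{m_i}f_i)(\phi_i)$ for $m_i\ge1$. Call the factors $V_i^{m_i}$ with $m_i\ge1$ \emph{high}. On expanding, $T^{(m)}$ becomes a sum of $O((1+m)^n)$ terms, in each of which the largest $m_i$ is $m$. The term with no factor $V$ vanishes, because $\int\rho=0$.

For $t\in U$ we have
\[
|V_i^0|+|\partial_tV_i^0|\lesssim G_{i,j}:=\M\big(s_i(S_{i,j}^0f_i)'\big),
\]
and the left side is also $O(\M f_i)$. By the Fefferman--Stein inequality, $\|(\sum_jG_{i,j}^2)^{1/2}\|_p\lesssim\|f_i\|_p$. If $\chi$ is supported in $U$, one integration by parts gives
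\begin{equation}\label{ibp}
\Big|\int V_k^m\chi\,dt\Big|\lesssim2^{-m}\|\chi\|_{C^1}\,\M(\tilde\Delta_k^mf_k)(x)\qquad(m\ge1),
\end{equation}
where $\tilde\Delta_k^m$ is a Littlewood--Paley piece at the same frequency as $\Delta_k^m$. There are three types of terms.

\emph{Type I: at least two high factors.} Let $\A$ be the set of their indices. The other factors, together with $\rho$, form an amplitude as in Lemma \ref{decay}. Note that $\Delta_k^m=(1-S_k^{m-2})\Delta_k^m$. By that lemma, Cauchy--Schwarz in $j$ and Plancherel's theorem, the sum over $j$ of the moduli of the terms has norm $O(2^{-cm})$ at $(\mathbf e_{i_0}+\mathbf e_{i_1})/2$.

The same sum has norm $O((1+m)^n)$ at all exponents \eqref{holder} with $r>1$. To see this, use Minkowski's inequality in $t$, then Cauchy--Schwarz in $j$ on two high factors, and then \eqref{shift} for each high factor. Interpolation gives $O(2^{-cm})$ at all such exponents.

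\emph{Type II: at least two factors $V$, of which at most one is high.} Apply \eqref{ibp} if there is a high factor. Cauchy--Schwarz in $j$ bounds the sum by $2^{-m}$ times two square functions and $n-2$ maximal functions.

\emph{Type III: exactly one factor $V_k^m$.} If $m\ge1$, use \eqref{ibp} and Lemma \ref{para}. If $m=0$, write $S_k^0=S_k^{-m_j-1}+\sum_{-m_j\le m'\le0}\Delta_k^{m'}$. The contribution of $\Delta_k^{m'}$ to $\int V_k^0\rho\,dt$ is $O(2^{m'}\M(\tilde\Delta_k^{m'}f_k))$, and Lemma \ref{para} applies to it. The contribution of $S_k^{-m_j-1}$ is $O(2^{-m_j}\M f_k)$, which is summable in $j$.

This proves Proposition \ref{banach}. \qed

\section{Slow growth below $L^1$}

We prove Proposition \ref{growth}. Normalize $\|f_i\|_{p_i}=1$ and fix $\tau>0$. Put $h_i=\tau^{r/p_i}$, so that $\prod h_i=\tau$. The Calder\'on--Zygmund decomposition of $f_i$ in $L^{p_i}$ at height $h_i$ gives $f_i=g_i+b_i$ with $b_i=\sum_Ib_I$. The sum is over disjoint dyadic intervals, $b_I$ is supported in $I$, and
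\[
|g_i|\lesssim h_i,\quad\|g_i\|_{p_i}\lesssim1,\quad\int b_I=0,\quad\|b_I\|_{p_i}\lesssim h_i|I|^{1/p_i},\quad\sum|I|\lesssim\tau^{-r}.
\]
Let $\Omega$ be the union of the intervals $5I$ arising from all the $f_i$. Then $|\Omega|\lesssim\tau^{-r}$.

Apply Proposition \ref{banach} with exponents $q_i>p_i$ such that $1/q=\sum1/q_i<1$. Since $\prod\|g_i\|_{q_i}\lesssim\tau^{1-r/q}$, we get
\[
|\{|T^{(m)}(g_1,\dots,g_n)|>\tau\}|\lesssim\tau^{-r}.
\]

Next consider a term that has $b_i$ in the slots of a nonempty set $\B$, and $g_i$ in the others. We estimate $\sum_j|T_j^m|$ outside $\Omega$. The sum $\sum_j|T_j^{m-1}|$ is treated in the same way. For $x\notin\Omega$ and $t\in U$, the value of $S_{i,j}^mb_i$ at $\phi_i(x,t)$ equals that of
\[
u_{i,j}=\sum_{|I|\le Cs_{i,j}}S_{i,j}^mb_I+\sum_{|I|>Cs_{i,j}}\one_{(3I)^c}\,S_{i,j}^mb_I .
\]
Let $1\le q_i\le p_i$. The intervals of length $2^\kappa s_{i,j}$ contribute to $\|u_{i,j}\|_{q_i}$ at most
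\[
C\min(1,2^{\kappa+m},2^{-\kappa})\Big(\sum_{|I|=2^\kappa s_{i,j}}\|b_I\|_{q_i}^{q_i}\Big)^{1/q_i}.
\]
Here we use the cancellation of $b_I$ when $\kappa<-m$, and the decay of the kernel when $\kappa$ is large. For fixed $\kappa$, different $j$ involve different intervals. Hence
\[
\Big(\sum_j\|u_{i,j}\|_{q_i}^{q_i}\Big)^{1/q_i}\lesssim(1+m)\,h_i\,\tau^{-r/q_i}.
\]
Since $\sum1/p_i<2$, we can choose the $q_i$, $i\in\B$, so that $1/q=\sum_{i\in\B}1/q_i$ lies in $[1,2]$. By \eqref{single} and H\"older's inequality in $j$,
\[
\int_{\Omega^c}\Big(\sum_j|T_j^m|\Big)^q\lesssim\prod_{i\notin\B}h_i^q\sum_j\prod_{i\in\B}\|u_{i,j}\|_{q_i}^q\lesssim(1+m)^{n}\tau^{q-r}.
\]
Chebyshev's inequality completes the proof. \qed

\section{Multilinear maximal functions}

We prove Theorem \ref{thM}. Take $f_i\ge0$, and replace $\rho$ by a nonnegative smooth function that is supported in $U$ and equals $1$ for $3/4\le|t|\le3/2$. Then $M_\Gamma f\lesssim\sup_jT_jf$. The exceptional scales are covered by Theorem \ref{thE}.

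For the other scales we use the decomposition \eqref{dec}. The bound \eqref{rem} did not use the cancellation of $\rho$, and $\sup_j|T_j^0f|\lesssim\prod\M f_i$. For $m\ge1$, consider $\sup_j|(T_j^m-T_j^{m-1})f|$, with the supremum linearized. The terms of Type I were estimated through the sum of their moduli. By \eqref{ibp}, the terms of Types II and III are $O(2^{-m}\prod\M f_i)$. So Proposition \ref{banach} holds for this operator.

The proof of Proposition \ref{growth} also used only sums of moduli for the bad terms, so it applies without change. Interpolation and summation in $m$ finish the proof. \qed

\appendix
\section{PET induction and a triangular sublevel set lemma}

The first lemma is Bergelson's induction \cite{Ber}, in the form that we need.

\begin{lemma}\label{pet}
Given $k$, there are integers $q,s$ and nonzero real polynomials $c_1,\dots,c_s$ in $q$ variables, depending only on $\Gamma$ and $k$, with the following property. If $|f_i|\le1$, then
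\[
|\Lambda|^{2^q}\lesssim\int_{[-2,2]^q}\Big|\int_\T\int_{I_h}f_k(y)\prod_{i=1}^sg_{i,h}\big(y+2^{-j}c_i(2^{-j}h)t\big)\,dt\,dy\Big|\,dh
\]
for some intervals $I_h\subset I$ and some functions $|g_{i,h}|\le1$.
\end{lemma}

\begin{proof}
We work with finite families of polynomials in $t$ whose coefficients are polynomials in parameters $h$. At the end they are evaluated at $(2^{-j}t,2^{-j}h)$. All degrees refer to $t$. Two members whose difference does not depend on $t$ are merged, by multiplying the corresponding functions.

The initial family is $\{0,-P_1,\dots,-P_n\}$. One member $R_*$ carries $f_k$. Another member $R_0$, the \emph{base}, is chosen so that $D=\deg(R_*-R_0)$ is the largest degree of any difference $R-R_0$. Initially this is achieved by maximizing $\deg(R_*-R_0)$. Let $w_e$ be the number of distinct leading coefficients among the differences $R-R_0$ of degree $e$.

If $D=1$, a translation in $x$ gives the stated form. Suppose $D\ge2$. Translate so that $R_0=0$, and remove the base function by Cauchy--Schwarz in $x$. The new family consists of $R(t)$ and $R(t+h')$ for $R\ne R_0$, where $h'$ is a new parameter. The variable $t$ now lies in the intersection of two intervals. Only linear members are merged, so $R_*(t)$ still carries $f_k$ alone.

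If the least degree $e$ in the new family is smaller than $D$, take a member of degree $e$ as the new base. Otherwise, take a member that maximizes the degree of its difference with $R_*$. In both cases the requirement on the base is met, the numbers $w_{e'}$ with $e'>e$ are unchanged, and $w_e$ drops by one. So $(w_d,\dots,w_1)$ decreases lexicographically, and the process stops.
\end{proof}

\begin{lemma}\label{tri}
Let $q_i(t)=a_it^{e_i}$, where $a_i\ne0$ and the $e_i\le d$ are distinct positive integers. Let $\alpha_i:\R^i\to\R$ be measurable. Suppose that
\[
\Big|\sum_{i=1}^n\alpha_i(x_1,\dots,x_{i-1},x_i-q_i(t))\,q_i'(t)\Big|\le1
\]
on a set $W\subset[0,1]^n\times[1/2,2]$ of measure at least $\eta$, where $0<\eta<1/2$. Then at some point of $W$ all the $\alpha_i$ are $O(\eta^{-C})$.
\end{lemma}

\begin{proof}
Here $\la$ and the word ``large'' refer to powers of $\eta$. For $k=n,\dots,1$ we pass to a large subset of $W$ on which the $k$-th function differs by $\la1$ from a function $\beta_k(x)$ independent of $t$. At the end we have $|\sum\beta_i(x)q_i'(t)|\la1$ for some $x$ and a large set of $t$. Then $|\beta_i(x)|\la1$ for all $i$, and the lemma follows.

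Suppose this has been done for all $i>k$. Freeze the coordinates other than $x_k$, which we now call $x$, and put $v=q_k(t)$. The terms with $i<k$ do not depend on $x$. After division by $q_k'$, the hypothesis reads
\[
\Big|a(x-v)+\sum_{i>k}b_i(x)|v|^{\gamma_i}-g(v)\Big|\la1 ,
\]
where $a$ is $\alpha_k$ as a function of its last variable. The exponents $\gamma_i=e_i/e_k-1$ are distinct, nonzero and at most $d-1$.

By Cauchy--Schwarz, this inequality holds at both $(x,v)$ and $(x+h,v)$ for a large set of $(x,h,v)$. Subtract the two, and put $y=x-v$. For a large set of $h$, and then for a large set $W_h$ of pairs $(x,y)$, we get
\begin{equation}\label{diff}
|a(y+h)-a(y)-\Psi_x(y)|\la1,\qquad\Psi_x(y)=\sum_{i>k}\big(b_i(x)-b_i(x+h)\big)|x-y|^{\gamma_i}.
\end{equation}
We claim that $|\Psi_x(y)|\la1$ on a large subset of $W_h$. This is trivial if $k=n$, so assume $k<n$.

Let $L=nd$. By H\"older's inequality, there is a large set of configurations $(z_1,\dots,z_d;y_1,\dots,y_L)$ with all $(z_\mu,y_\iota)\in W_h$. For these,
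\[
|\Psi_{z_\mu}(y_\iota)-\Psi_{z_1}(y_\iota)|\la1\qquad\text{for all }\mu,\iota .
\]
This is a linear system for the coefficients of $\Psi_{z_1},\dots,\Psi_{z_d}$. Its entries are analytic near the compact convex set of configurations with $z_\mu\in[0,1]$ and $z_\mu-y_\iota\in q_k([1/2,2])$.

The system is injective for some configuration. Indeed, let the $z_\mu$ be distinct and close together, and suppose that functions $\sum_ic_{i\mu}|z_\mu-y|^{\gamma_i}$, $1\le\mu\le d$, agree on an interval of $y$. The one whose $z_\mu$ is nearest to this interval is smooth up to $z_\mu$, because the others are. So the common function is a polynomial of degree at most $d-1$, and only positive integer exponents occur for each $\mu$. It therefore vanishes at all $d$ points $z_\mu$, and so it is zero. Hence all the $c_{i\mu}$ vanish. Since there are at most $L$ unknowns, $L$ suitable points $y_\iota$ already force this conclusion.

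Thus some maximal minor of the system is an analytic function that is not identically zero. By the sublevel set estimate for analytic functions, its modulus is $\ga1$ on most of our configurations. Cramer's rule now proves the claim.

By \eqref{diff}, we have $|a(x-v)-a(y')|\la1$ for a large set of $(x,v,y')$, where $y'=y+h$ and $(x,v)$ comes from the current subset of $W$. Restore the frozen coordinates and fix $y'$ by Fubini's theorem. We may then take $\beta_k(x)=\alpha_k(x_1,\dots,x_{k-1},y')$.
\end{proof}

\end{document}
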